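\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arccosh}{arccosh}

\title{On Fekete Points on the Faces of a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the Fekete points of a simplex restrict to Fekete points of
its faces, as they do in all cases in which they have been determined. The
answer is negative. There is an absolute constant $d_0$ such that, in every
dimension $d\ge d_0$ and every degree $n\ge14$, no Fekete set has this
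property. For large degrees we pass to an interpolation problem for entire
functions at a vertex, and reduce it to weighted estimates in one variable.
We also give explicit pairs $(n,d)$, for instance $(30,99)$.
\end{abstract}

\section{Introduction}

Let $\Pi_n$ be the space of real polynomials of total degree at most $n$ on
the simplex
\[
 \Delta_d=\{(x_0,\dots,x_d):\ x_i\ge0,\ x_0+\dots+x_d=1\}.
\]
A set $X\subset\Delta_d$ of $\binom{n+d}{d}$ points is a \emph{Fekete set} of
degree $n$ if it maximizes the modulus of the Vandermonde determinant of a
basis of $\Pi_n$. Denote its Lagrange polynomials by $\ell_a$, $a\in X$.
Replacing nodes $a_1,\dots,a_m$ by arbitrary points $y_1,\dots,y_m$ of the
simplex cannot increase this modulus. Therefore
\begin{equation}\label{minor}
 \bigl|\det\bigl(\ell_{a_i}(y_l)\bigr)_{i,l=1}^m\bigr|\le1 .
\end{equation}

A facet contains at most $\binom{n+d-1}{d-1}$ points of $X$. We call $X$
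\emph{conforming} if every facet contains exactly this number. Equivalently,
the trace of $X$ on each face is a Fekete set of that face, see
Section~\ref{s2}. Such maximal traces are what is needed to join nodal finite
elements continuously, and the usual explicit families of nodes are designed
to have them in every dimension \cite{Isa}. The question is whether Fekete
sets are conforming.

On an interval the Fekete points are the Gauss--Lobatto points \cite{Fej}.
For tensor product polynomials on a cube their products are Fekete points
\cite{BTW}, so there the answer is positive in all degrees and dimensions.
For the simplex, Bos \cite{B83,B23} constructed candidates face by face.
They are Fekete sets in degrees $1$ and $2$ for all $d$, in degree $3$ at
least for $d\le28$ (see also \cite{Lim}), and in degree $4$ for $d=2$. He
conjectures the same in degree $4$ for all $d$, and in degree $5$ for
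$d\le4$ \cite{B23}. That the Fekete sets of the triangle are conforming in
every degree is usually called Bos' conjecture. It is supported by
computation \cite{TWV}. We know of no earlier example of a nonconforming
Fekete set.

The main result answers the question for simplices of general dimension.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ such that for all $d\ge d_0$ and
$n\ge14$ no Fekete set of degree $n$ on $\Delta_d$ is conforming.
\end{theorem}

The proof uses compactness and gives no value for $d_0$. It does not decide
the case of the triangle, nor the degrees $4\le n\le13$.

The main difficulty is to make $d_0$ independent of $n$. To this end we
rescale at a vertex. Put $\R_+=[0,\infty)$. Let $\cE_\kappa(\R^d)$ consist of
the real bounded continuous functions that are even in each variable and have
spectrum in the Euclidean ball $|\xi|\le\kappa$. A \emph{conforming system}
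of type $\kappa$ is an at most countable set $Y\subset\R_+^d$, with functions
$\ell_a\in\cE_\kappa(\R^d)$, $a\in Y$, such that
\begin{itemize}
\item[(A)] $\ell_a(a')=\delta_{aa'}$, and \eqref{minor} holds for all
 $a_i\in Y$ and $y_l\in\R^d$;
\item[(B)] if the $i$-th coordinate of $a$ is positive, then $\ell_a$
 vanishes on the $i$-th coordinate hyperplane;
\item[(C)] if $f\in\cE_\kappa(\R^d)$ and
 $\hat f\in C_c^\infty(\{|\xi|<\kappa\})$, then $\sum_a|f(a)|<\infty$ and
 $f=\sum_af(a)\ell_a$.
\end{itemize}
A dilation changes $\kappa$ to any other positive number.

\begin{proposition}\label{entire}
There is a dimension $d_1$ in which no conforming system exists.
\end{proposition}

The reason is that a function whose frequencies along a face are almost
maximal can vary only slowly in the normal directions. Hence the Lagrange
functions of many different faces are large at the same points, and this
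contradicts \eqref{minor}.

Several of the tools have known origins. Averaging squared minors is the
volume sampling argument, see Nikolov \cite{Nik}, and its use for bounding
singular values is close to \cite{MNT}. Comparing a number of nodes with the
trace of a concentration operator goes back to Landau \cite{Lan}. The
frequency cutoff is Ingham's \cite{Ing}.

Bounded degrees are covered by the following explicit statement. Its proof is
related to Atwood's observation that, for multilinear mixture models of higher
degree, the simplex-centroid design is not an optimal approximate design
\cite{Atw}.

\begin{theorem}\label{explicit}
No Fekete set of degree $n$ on $\Delta_d$ is conforming if $n\ge14$ and
$d\ge152n$, or if $n=30$ and $d\ge99$.
\end{theorem}

\section{Reduction to entire functions}\label{s2}

Let $X$ be a conforming Fekete set. The Lagrange polynomials of the nodes on a
facet are linearly independent there. By counting dimensions, these nodes are
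unisolvent for the facet, so all other $\ell_a$ vanish on it. Thus
\begin{equation}\label{vanish}
 \ell_a\ \text{vanishes on every face that does not contain }a.
\end{equation}
It follows that the trace of $X$ on any face is unisolvent for that face. By
\eqref{minor} it is a conforming Fekete set of the face. In particular,
\emph{if there is no conforming Fekete set of degree $n$ in one dimension,
then there is none in any higher dimension.}

\begin{proposition}\label{limit}
If $\Delta_d$ has conforming Fekete sets of arbitrarily large degree, then
there is a conforming system in dimension $d$.
\end{proposition}

\begin{proof}
In degree $n$ use the coordinates $x_i=y_i^2/n^2$, $1\le i\le d$, and
$x_0=1-x_1-\dots-x_d$, and regard the nodes as points $y\in\R_+^d$.
Baran's formula for the extremal function of the simplex \cite{Bar,Kli} gives
\[
 |p(x)|\le\|p\|_{\Delta_d}\exp\bigl(n\arccosh(|x_0|+\dots+|x_d|)\bigr)
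\]
for $p\in\Pi_n$ and complex $x$ with $\sum x_i=1$. Hence
$|\ell_a(y)|\le\exp(2|\operatorname{Im}y|+o(1))$, uniformly in $a$ and
locally uniformly in $y\in\mathbb C^d$.

In the variables $\sqrt{x_0},\dots,\sqrt{x_d}$, each $\ell_a$ is a polynomial
of degree at most $2n$ bounded by $1$ on the unit sphere. By Bernstein's
inequality on great circles, the nodes are $1/(2n)$-separated on the sphere.
So the number of nodes with $|y|\le r$ is $O((1+r)^d)$, uniformly in $n$.

Number the nodes by increasing $|y|$. Along a subsequence of degrees, the node
with any given number converges or tends to infinity, and its Lagrange
polynomial converges locally uniformly. Let $Y$ be the set of finite limits.
By the Paley--Wiener theorem the limit functions belong to $\cE_2(\R^d)$.
They inherit (A) and (B) from \eqref{minor} and \eqref{vanish}, and $Y$
inherits the bound on the number of nodes.

Let $f$ be as in (C), and write $f(y)=\int\hat f(\xi)e^{i\xi\cdot y}d\xi$,
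where $|\xi|\le2(1-\delta)$ on the support of $\hat f$. Put
\[
 p_n=\int\hat f(\xi)
 \Bigl(\sqrt{x_0}+\frac{i\,\xi\cdot y}{n|\xi|}\Bigr)^{2\lfloor n|\xi|/2\rfloor}d\xi .
\]
Since $\hat f$ is even in each variable, $p_n$ is a polynomial in $x$, of
degree at most $(1-\delta)n$. It is bounded on the simplex by
$\|\hat f\|_1$, and $p_n\to f$ locally uniformly in $y$. For
$0<\eta<\delta/d$ put
\[
 q_n=\Bigl(\frac{\sin m\theta}{m\sin\theta}\Bigr)^{2d},\qquad
 \sin\theta=|y|/n,\quad m=\lceil\eta n\rceil .
\]
This is a polynomial in $x_0$ of degree at most $\delta n$. It is bounded by
$\min(1,(\eta|y|)^{-2d})$ and tends to $\sinc^{2d}(\eta|y|)$, where
$\sinc v=v^{-1}\sin v$. The tails of the Lagrange formula for $p_nq_n$ are
therefore uniformly small. Letting $n\to\infty$, and then $\eta\to0$, we
obtain (C).
\end{proof}

We use \eqref{minor} through Andr\'eief's identity
\[
 \det\Bigl(\int\ell_{a_i}\ell_{a_l}\,d\lambda\Bigr)_{i,l=1}^m
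 =\frac1{m!}\int\det\bigl(\ell_{a_i}(y_l)\bigr)^2\,d\lambda^{\otimes m}.
\]
For a positive measure $\lambda$ of mass $\|\lambda\|$ and a finite set $S$ of
nodes, it shows that the Gram matrix $G_S$ of $(\ell_a)_{a\in S}$ in
$L^2(\lambda)$ satisfies
\begin{equation}\label{gram}
 \det G_S\le\frac{\|\lambda\|^{|S|}}{|S|!}
 \le\Bigl(\frac{e\|\lambda\|}{|S|}\Bigr)^{|S|}.
\end{equation}
There are two consequences. First, suppose that
$f(a)^2\le K\int f^2d\lambda$ for all $a\in S$ and all $f$ in the span of
$(\ell_a)_{a\in S}$. Then the diagonal entries of $G_S^{-1}$ are at most $K$.
Hadamard's inequality and \eqref{gram} give
\begin{equation}\label{count0}
 |S|\le eK\|\lambda\|.
\end{equation}
Second, let $\|\lambda\|=1$, let $b_a\ge0$ be summable, and let
$A:\ell^2\to L^2(\lambda)$ have the columns $\sqrt{b_a}\,\ell_a$. Expansion in
principal minors gives, for $t>0$,
\begin{equation}\label{fred}
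 \det(I+tA^*A)\le\sum_{m\ge0}\frac{(t\sum b_a)^m}{m!^2}
 \le\exp\Bigl(2\sqrt{t\textstyle\sum b_a}\Bigr).
\end{equation}

The next proposition measures the competition between different faces. Let a
conforming system be given. For $F\subset\{1,\dots,d\}$ let $\R^F$ be the
corresponding coordinate subspace, and let $Y_F$ be the set of nodes whose
support is exactly $F$. Fix integers $k,j\ge1$ and a probability density $w$
on $\R_+$. Define a probability measure $\lambda$ by choosing uniformly a set
$H$ of $k+j$ indices, and then a point of $\R_+^H$ with density
$w^{\otimes(k+j)}$. For $|F|=k$ let $\lambda_F$ be $\lambda$ conditioned on
$H\supset F$. We write $s_m$ for the $m$-th singular value and
$\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{share}
Let $b_a\ge0$ and $B>0$ satisfy $\sum_{a\in Y_F}b_a\le B$ whenever $|F|=k$.
Let $A_F:\ell^2(Y_F)\to L^2(\lambda_F)$ have the columns
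$\sqrt{b_a}\,\ell_a$. Put $\beta=\binom{k+j}{k}$. If $m\ge1$ and
$d\ge k+m^3\beta^3j$, then for some $F$ with $|F|=k$
\[
 s_m(A_F)\le\frac{e^{3/2}}{m}\sqrt{B/\beta}.
\]
\end{proposition}

\begin{proof}
Put $D=\binom dk$ and $t=m^2\beta/B$. Let
$A:\bigoplus_F\ell^2(Y_F)\to L^2(\lambda)$ have the columns
$\sqrt{b_a}\,\ell_a$, and put $R=(tD/\beta)A^*A$. By \eqref{fred},
$\log\det(I+R)\le2mD$.

The event $H\supset F$ has probability $\beta/D$, and by (B) the functions
$\ell_a$, $a\in Y_F$, vanish outside it. So the diagonal blocks of $R$ are
$tA_F^*A_F$. Since $|\ell_a|\le1$, the block $(F,F')$ has Hilbert--Schmidt
norm at most $tBp_{FF'}$, where $p_{FF'}$ is the probability of $H\supset F'$
given $H\supset F$. We have $\sum_{F'}p_{FF'}=\beta$, and
$p_{FF'}\le j/(d-k)$ for $F'\ne F$. Hence the off-diagonal part $R_1$ of $R$
satisfies
\[
 \|R_1\|_{HS}^2\le Dt^2B^2\frac{\beta j}{d-k}\le mD .
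\]
Put $R_0=R-R_1$. For $0\le u\le1$ we have $R_0+uR_1\ge0$. The function
$\log\det(I+R_0+uR_1)$ thus has second derivative at least
$-\|R_1\|_{HS}^2$, and its first derivative vanishes at $u=0$. Therefore
$\log\det(I+R_0)\le3mD$. For some $F$ we get
\[
 m\log\bigl(1+ts_m(A_F)^2\bigr)\le\log\det(I+tA_F^*A_F)\le3m,
\]
and the claim follows.
\end{proof}

\section{Weighted estimates in one variable}\label{s3}

From now on $c,C,C_0,C_1,\dots$ are positive \emph{absolute} constants, and
$C_\alpha$ depends only on the parameter $\alpha$ introduced below. The values
of $c$, $C$ and $C_\alpha$ may change from line to line. We put
\[
 \kappa^2=\frac k2,\qquad \rho=\frac1{2\sqrt\pi},\qquad
 \cN=e^{\kappa^2}\rho^k .
\]

We begin by counting the nodes of a conforming system of type $\kappa$ on one
face. For $r>0$ and $u\in\R$ consider the probability density on $\R_+$
\[
 P_{r,u}(y)=P_r(y-u)+P_r(y+u),\qquad P_r(y)=\frac r{\pi(r^2+y^2)} .
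\]
For a function $v\ge0$ on $\R_+$ let
\[
 [v]=\inf\Bigl\{\int\Bigl(1+\frac{C_1}r\Bigr)d\mu(r,u):\
 \mu\ge0,\ v\le\int P_{r,u}\,d\mu\Bigr\},
\]
where $C_1$ is fixed in the next proof. This functional is monotone and
subadditive. Since $1_{[0,r]}\le\pi rP_{r,0}$,
\begin{equation}\label{mono}
 [v]\le C\Bigl(v(0)+\int_0^\infty v\Bigr)\qquad\text{for nonincreasing }v .
\end{equation}

\begin{lemma}\label{count}
If $|F|=k$ and $h>0$, then
$\#\{a\in Y_F:\ \prod_{i\in F}v(a_i)\ge h\}\le e\,\cN\,[v]^k/h$.
\end{lemma}

\begin{proof}
Let $f\in\cE_\kappa(\R^k)$. Let $\varphi_1,\dots,\varphi_k\in L^2(\R)$ be
real, each even or odd, with spectra in $[-\tau_i,\tau_i]$. On the spectrum of
$f\prod\varphi_i(y_i)$ we have $\sum(|\xi_i|-\tau_i)_+^2\le\kappa^2$. Write
this function as a cosine or sine integral in each variable. The
Cauchy--Schwarz inequality gives
\begin{align*}
 f(x)^2\prod\varphi_i(x_i)^2\le{}&
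 e^{\kappa^2}\prod_i\frac1\pi\int_0^\infty
 e^{-(\xi-\tau_i)_+^2}(1\pm\cos2\xi x_i)\,d\xi\\
 &\times\int_{\R_+^k}f(y)^2\prod\varphi_i(y_i)^2\,dy .
\end{align*}
For $x_i\ge1$ integrate the cosine term by parts twice. This shows that, for
all $x_i\ge0$, the $i$-th factor is at most
$\rho(1+2\tau_i)\bigl(1+C_0/(1+x_i^2)\bigr)$.

Next,
\[
 P_r(y)=\int_0^\infty\psi_s(y)^2\,se^{-s}ds,\qquad
 \psi_s(y)=\sqrt{\frac{2r}{\pi s}}\;\frac{\sin(sy/2r)}y .
\]
Here $\|\psi_s\|_{L^2(\R)}=1$, and the type $s/(2r)$ has mean $1/r$ with
respect to $se^{-s}ds$. Also, $\psi_s(y-u)^2+\psi_s(y+u)^2$ is half the sum of
the squares of $\psi_s(y-u)\pm\psi_s(y+u)$, which are even and odd
respectively. So for any mixture $v'=\int P_{r,u}\,d\mu'$ we can integrate the
preceding inequality over each $\varphi_i$. We get a function $\tilde v\ge0$
with $\int_0^\infty\tilde v=\int(1+2/r)\,d\mu'$ such that
\[
 f(x)^2\prod_i\frac{v'(x_i)}{1+C_0/(1+x_i^2)}
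 \le\cN\int_{\R_+^k}f^2\,\tilde v^{\otimes k}.
\]
Now let $v\le\int P_{r,u}\,d\mu$, so that $v\le\frac2\pi\int r^{-1}d\mu$.
Obtain $\mu'$ from $\mu$ by adding the mass $C_0\int r^{-1}d\mu$ at $(1,0)$.
Then $v'(x)\ge v(x)(1+C_0/(1+x^2))$, and $\int\tilde v=\int(1+C_1/r)\,d\mu$
with $C_1=2+3C_0$. Apply \eqref{count0} to the measure
$\tilde v^{\otimes k}dy$ on $\R_+^F$, with $K=\cN/h$.
\end{proof}

We now choose the weight. For $0<\alpha\le1/16$ put $M=\alpha^{-1/(2\alpha)}$
and
\begin{equation}\label{w}
 w(y)=Z^{-1}(1+y^2)^{-\alpha}(1+y^2/M^2)^{\alpha-1},\qquad
 \int_0^\infty w=1 .
\end{equation}
Comparing $Zw$ with $(1+y^2)^{-1}$ and with
$y^{-2\alpha}(1+y^2/M^2)^{\alpha-1}$, we see that
\begin{equation}\label{Z}
 1<Z\le CM^{1-2\alpha}=C\alpha M .
\end{equation}
For $p,q>0$, the number $p^{-\alpha}q^{\alpha-1}$ is the mean of
$(\theta p+(1-\theta)q)^{-1}$ when $\theta$ has the beta distribution with
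parameters $\alpha,1-\alpha$. Hence there is a probability measure $\mu_0$
with
\begin{equation}\label{mix}
 w=\int P_{r,0}\,d\mu_0(r),\qquad
 \int\frac{d\mu_0}r=\frac\pi2\,w(0)=\frac\pi{2Z}.
\end{equation}
For $t\in\R$ put
\[
 s=\sqrt{1+t^2},\qquad g_t(y)=\frac{e^{-y^2/s^2}}{\sqrt\pi\,s},\qquad
 v_t=(w^2*g_t)^{1/2},
\]
where the convolution is taken on $\R$. The factor $\alpha^2$ in the next
lemma is the reason for the choice \eqref{w}.

\begin{lemma}\label{weight}
Let
$\Gamma(t)=C_2\bigl(\alpha^2Z^{-1}s^{1-2\alpha}+s^2/M^2+s^4/M^4\bigr)$
with $C_2$ large enough. Then
\[
 [v_t]\le1+\frac CZ+\Gamma(t),\qquad
 \int_0^\infty\frac{v_t^2}w\le1+\Gamma(t),\qquad
 [v_t^{3/4}]\le C_\alpha s^2 .
\]
\end{lemma}

\begin{proof}
Let $U$ be a random variable with density $g_t$. In this proof $\|\cdot\|_p$
is the $L^p$ norm of a random variable. We have
$w(y+U)/w(y)=e^{-2\alpha\Lambda}R$, where
\[
 \Lambda=\log\Bigl|1+\frac U{y+i}\Bigr|,\qquad
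 R=\Bigl|1+\frac U{y+iM}\Bigr|^{2\alpha-2}.
\]
Since $R^{\pm1}\le(1+|U|/M)^2$, we have $\|R-1\|_4\le C(s/M+s^2/M^2)$.

Put $V=|U|/\sqrt{1+y^2}$ and $\nu=s/\sqrt{1+y^2}$. Then
$\log|1-V|\le\Lambda\le\log(1+V)$. In particular
$|\Lambda|\le2\log(1+V)$ unless $V\in[1/2,2]$. On that interval the density of
$V$ is at most $C\min(1,\nu^4)$. It follows that
\[
 \|\Lambda\|_4\le C\log(1+\nu),\qquad
 \|e^{-2\alpha\Lambda}\|_4^4\le1+\mathbb E\,|1-V|^{-1/2}\le C .
\]
Write $e^{-2\alpha\Lambda}R-1=(e^{-2\alpha\Lambda}-1)+e^{-2\alpha\Lambda}(R-1)$,
and note that
$|e^{-2\alpha\Lambda}-1|\le2\alpha|\Lambda|(1+e^{-2\alpha\Lambda})$.
By H\"older's inequality,
\[
 D_t(y):=w(y)\Bigl\|\frac{w(y+U)}{w(y)}-1\Bigr\|_2^2
 \le Cw(y)\Bigl(\alpha^2\log^2(1+\nu)+\frac{s^2}{M^2}+\frac{s^4}{M^4}\Bigr).
\]
The right side is nonincreasing in $y\ge0$. We also have
$w\le Z^{-1}y^{-2\alpha}$ and
\[
 \log^2(1+s)+\int_0^\infty y^{-2\alpha}\log^2(1+s/y)\,dy\le Cs^{1-2\alpha}.
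\]
So $\int_0^\infty D_t\le[D_t]\le\Gamma(t)$, by \eqref{mono}. Finally,
\[
 \frac{v_t^2}w=2\,w*g_t-w+D_t,\qquad
 v_t\le\frac12\Bigl(w+\frac{v_t^2}w\Bigr)=w*g_t+\frac{D_t}2 .
\]
By \eqref{mix}, $w*g_t=\iint P_{r,u}\,g_t(u)\,du\,d\mu_0(r)$. This function
has integral $1$ over $\R_+$, and $[w*g_t]\le1+C/Z$. The first two estimates
follow. The third follows from \eqref{mono}, because $w\le M^2/(1+y^2)$
implies $v_t\le C_\alpha s^2/(1+y^2)$.
\end{proof}

Functions that vanish on the boundary of a face will be produced by the Hankel
transform of order $3/2$. Its kernel is $\cJ(\xi y)$, where
\[
 \cJ(v)=\sqrt v\,J_{3/2}(v)=\sqrt{2/\pi}\,(\sinc v-\cos v).
\]
Put
\[
 H_t(x,y)=\int_0^\infty e^{-(1+it)\xi^2/2}\cJ(\xi x)\cJ(\xi y)\,d\xi,\qquad
 \vartheta(\xi)=\pi\int_0^\infty w(y)\cJ(\xi y)^2dy .
\]

\begin{lemma}\label{bessel}
With $\log^-u=\max(0,-\log u)$, we have
\[
 \int_0^\infty|H_t(x,y)|^2w(y)^2dy\le\rho\,v_t(x)^2,\qquad
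 \int_0^\infty\log^-\vartheta(\xi)\,d\xi\le\frac CZ .
\]
\end{lemma}

\begin{proof}
Weber's integral \cite[\S13.31]{Wat} states that, for
$\operatorname{Re}p>0$,
\[
 \int_0^\infty e^{-py^2}J_{3/2}(ay)J_{3/2}(by)\,y\,dy
 =\frac1{2p}\,e^{-(a^2+b^2)/4p}\,I_{3/2}\Bigl(\frac{ab}{2p}\Bigr).
\]
With $I_{3/2}$ in place of $J_{3/2}$ on the left, the exponent on the right
changes sign. The first form gives
\[
 H_t(x,y)=\zeta^{-1}\sqrt{xy}\,e^{-(x^2+y^2)/2\zeta}I_{3/2}(xy/\zeta),\qquad
 \zeta=1+it .
\]
Let $q>0$. Apply the second form with $p=q+s^{-2}$ and $a=\bar b=x/\zeta$. For
$u>0$ we have
$I_{3/2}(u)=\sqrt{2/\pi u}\,(\cosh u-u^{-1}\sinh u)\le e^u/\sqrt{2\pi u}$.
Hence
\begin{align*}
 \int_0^\infty|H_t(x,y)|^2e^{-qy^2}dy
 &\le\frac1{2s\sqrt{\pi p}}\exp\Bigl(-\frac{x^2}{s^2}+\frac{x^2}{ps^4}\Bigr)\\
 &=\rho\int_\R g_t(x-y)e^{-qy^2}dy .
\end{align*}
The function $w^2$ is completely monotone in $y^2$, so it is a positive
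mixture of the Gaussians $e^{-qy^2}$. This proves the first estimate.

By \eqref{mix}, $\vartheta(\xi)=\int\eta(r\xi)\,d\mu_0(r)$, where
$\eta(x)=\pi\int_0^\infty P_{1,0}(y)\cJ(xy)^2dy$. From the identity
$\pi\cJ(v)^2=1+\cos2v-2(v^{-1}\sin^2v)'$ we get
\[
 \eta(x)=1+e^{-2x}+\frac2{x^2}\int_0^\infty
 \frac{P_{1,0}'(y)}y\sin^2(xy)\,dy\ge1-\frac C{x^2}.
\]
Moreover $\eta$ is positive and continuous for $x>0$, and $\eta(x)\ge cx^4$
for $x\le1$. Thus $\log^-\eta$ is integrable. Jensen's inequality gives
$\log^-\vartheta(\xi)\le\int\log^-\eta(r\xi)\,d\mu_0$. Integrate in $\xi$ and
use \eqref{mix}.
\end{proof}

\section{Proofs of Proposition \ref{entire}, Theorems \ref{main} and \ref{explicit}}

Let $\cH$ be the transform with kernel $\cJ_\xi(y)=\prod_{i=1}^k\cJ(\xi_iy_i)$.
It is a unitary involution of $L^2(\R_+^k)$. Functions on $\R_+^k$ are
identified with their extensions that are even in each variable.

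\begin{lemma}\label{spec}
Let $0<\sigma<\kappa^2$. Let
$\Psi\in C_c^\infty(\{\xi\in\R^k:\kappa^2-\sigma<|\xi|^2<\kappa^2\})$ be real,
even in each variable, and zero on the coordinate hyperplanes.
\begin{itemize}
\item[(i)] $\cH\Psi$ vanishes on the coordinate hyperplanes, and its Fourier
 transform belongs to $C_c^\infty(\{|\xi|<\kappa\})$.
\item[(ii)] If $G\in\cE_\kappa(\R^k\times\R^j)$ vanishes on the first $k$
 coordinate hyperplanes, then $\gamma(u)=\int_{\R_+^k}G(y,u)\,\cH\Psi(y)\,dy$
 belongs to $\cE_{\sqrt\sigma}(\R^j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The vanishing follows from $\cJ(0)=0$. In one variable, $\cH\Psi$ is the
cosine transform of $\int_\xi^\infty\Psi(v)v^{-1}dv-\Psi(\xi)$. This function
is smooth and even, because $\Psi(v)/v$ is smooth and odd. Applied in each
variable in turn, this operation keeps the support in any centred ball that
contains it.

(ii) Suppose first that $G$ is a Schwartz function. Then
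$\gamma(u)=\int\Psi(\xi)(\cH_yG)(\xi,u)\,d\xi$. By the formula for $\cJ$, the
Fourier transform of $\cH_yG$ in $u$, at a point $(\xi,\eta)$, is a linear
combination of the Fourier transforms at $(\xi,\eta)$ of the functions
$G/\prod_{i\in I}y_i$, $I\subset\{1,\dots,k\}$. These quotients are entire. By
the Paley--Wiener theorem their spectra lie in the ball
$|\xi|^2+|\eta|^2\le\kappa^2$. So $|\eta|^2\le\sigma$ on the spectrum of
$\gamma$. For general $G$, multiply by $\varphi(\delta\,\cdot)$, where
$\varphi\in\cE_1(\R^{k+j})$ is a Schwartz function with $\varphi(0)=1$, and
let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entire}]
We choose first a small $\alpha$, then a large $k$ depending on $\alpha$, and
finally $d$. Put
\[
 z=k/Z,\qquad j=\lfloor z\rfloor,\qquad W=w^{\otimes k}.
\]
Once $\alpha$ is fixed, $z$ is proportional to $k$. We may therefore absorb
factors $C_\alpha k^C$ into $e^{z}$.

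\emph{Step 1. A cutoff near the edge of the spectrum.}
The function $\omega(t)=k\log(1+\Gamma(t))+\sqrt t$ increases on $\R_+$. By
\eqref{Z}, $\omega(1)\le Cz$ and
\[
 \int_1^\infty\frac{\omega(t)}{t^2}\,dt
 \le Ck\Bigl(\frac\alpha Z+\frac1M\Bigr)+2\le C\alpha z .
\]
Put $n_l=\lceil\omega(2^{l+1})\rceil$. The product
$\prod_{l\ge0}\sinc^{n_l}(e2^{-l}t)$ is the characteristic function $\hat\phi$
of a probability density $\phi$. The support of $\phi$ lies in an interval of
length $2e\sum n_l2^{-l}\le C\alpha z$. For $2^l\le|t|<2^{l+1}$, the $l$-th
factor has modulus at most $e^{-\omega(|t|)}$. Hence, for all real $t$,
\begin{equation}\label{phi}
 |\hat\phi(t)|\le e^{Cz}(1+\Gamma(t))^{-k}e^{-\sqrt{|t|}} .
\end{equation}
In particular $\phi$ is smooth and $\phi\le e^{Cz}$. Translate $\phi$ so that
\[
 \chi(E)=e^{(\kappa^2-E)/2}\phi(E/2)
\]
has compact support in $(\kappa^2-\sigma,\kappa^2)$, where
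$\sigma=C_3\alpha z$. We take $\alpha$ so small that $\sigma\le z/4\le k/4$.

Let $Q=\cH\chi(|\xi|^2)\cH$. This is a self-adjoint operator with
$\|Q\|\le e^{Cz}$. Its kernel is
\begin{equation}\label{Q}
\begin{split}
 Q(y,y')&=\int_{\R_+^k}\chi(|\xi|^2)\cJ_\xi(y)\cJ_\xi(y')\,d\xi\\
 &=\frac{e^{\kappa^2/2}}{2\pi}\int_\R\hat\phi(t)\prod_{i=1}^kH_t(y_i,y_i')\,dt .
\end{split}
\end{equation}

\emph{Step 2. A set with large trace.}
Put $q(y)=\int Q(y,y')^2dy'=\int\chi(|\xi|^2)^2\cJ_\xi(y)^2d\xi$, with
integrals over $\R_+^k$. Then $q\le C^k$, and
\[
 \int Wq=\pi^{-k}\int_{\R_+^k}\chi(|\xi|^2)^2\prod\vartheta(\xi_i)\,d\xi .
\]
On a sphere $|\xi|^2=E\in[k/4,k/2]$ with the uniform probability measure, each
coordinate has density at most $C$. By Jensen's inequality and
Lemma~\ref{bessel}, the mean of $\prod\vartheta(\xi_i)$ over this sphere is at
least $e^{-Cz}$. Thus
\[
 \int Wq\ge e^{-Cz}\cN\int\phi(E/2)^2p_k(E)\,dE\ge e^{-Cz}\cN .
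\]
Here $p_k$ is the probability density proportional to $E^{k/2-1}e^{-E}$. In
the last inequality we used $p_k\ge ck^{-1/2}e^{-\sigma}$ on
$[k/2-\sigma,k/2]$, and $\int\phi(E/2)^2dE\ge4/\sigma$.

Let $T(h)$ be the integral of $q$ over $\{W\ge h\}$. Then
$\int_0^1T(h)\,dh=\int Wq$. Since $w^{3/4}$ is integrable,
$T(h)\le C_\alpha^kh^{-3/4}$. As $\int Wq\ge c^k$, the range
$h\le e^{-C_\alpha k}$ contributes at most half of $\int_0^1T$ when $C_\alpha$
is large. So there is an $h$ with $hT(h)\ge(C_\alpha k)^{-1}\int Wq$. Fix this
$h$, and let $\Omega=\{W\ge h\}$, a bounded subset of $\R_+^k$. The positive
operator $\mathcal T=1_\Omega Q^21_\Omega$ on $L^2(\Omega)$ satisfies
\begin{equation}\label{trace}
 T:=\tr\mathcal T\ge e^{-Cz}\cN/h,\qquad \|\mathcal T\|\le e^{Cz}.
\end{equation}
Put
\[
 m=\Bigl\lceil\frac{T}{2\|\mathcal T\|}\Bigr\rceil,\qquad
 \beta=\binom{k+j}k,\qquad d=k+m^3\beta^3j .
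\]
Suppose that there is a conforming system of type $\kappa$ in dimension $d$.

\emph{Step 3. Bounds for the kernel.}
Put $b(y)=\bigl(\int_\Omega Q(y,y')^2dy'\bigr)^{1/2}$. We have
$1_\Omega\le W/h$. So \eqref{Q}, Minkowski's inequality and
Lemma~\ref{bessel} give
\begin{equation}\label{b}
 b(y)\le\frac{\cN^{1/2}}h\int_\R|\hat\phi(t)|\prod_iv_t(y_i)\,dt .
\end{equation}
By Minkowski's inequality, Lemma~\ref{weight} and \eqref{phi},
\begin{equation}\label{bW}
 \Bigl(\int_{\R_+^k}\frac{b^2}W\Bigr)^{1/2}\le e^{Cz}\,\frac{\cN^{1/2}}h .
\end{equation}
Let $|F|=k$, and identify $\R^F$ with $\R^k$. Choose $L=C_\alpha(1+t^2)\ge2$
with $[v_t^{3/4}]\le L$. Apply Lemma~\ref{count} to $v_t$ and to $v_t^{3/4}$.
Since $v_t\le1$,
\begin{align*}
 \sum_{a\in Y_F}\prod_{i\in F}v_t(a_i)
 &\le e\,\cN\int_0^1\min\bigl([v_t]^ku^{-1},L^ku^{-3/4}\bigr)\,du\\
 &\le4e\,\cN\bigl(1+k[v_t]^k\log L\bigr)
 \le e^{Cz}\cN(1+\Gamma(t))^k(1+|t|).
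\end{align*}
We split the integral at $u=L^{-4k}$. Together with \eqref{b} and \eqref{phi}
this gives, for every such $F$,
\begin{equation}\label{B}
 \sum_{a\in Y_F}b(a)\le B:=e^{Cz}\,\frac{\cN^{3/2}}h .
\end{equation}
Apply Proposition~\ref{share} with $b_a=b(a)$ and the density \eqref{w}, and
fix the set $F$ that it provides.

\emph{Step 4. The normal directions.}
Let $\gamma\in\cE_{\sqrt\sigma}(\R^j)$. The function
$\gamma(u)\prod\sinc(\sqrt\alpha\,u_i)$ has spectrum in a ball of radius
$\sqrt\sigma+\sqrt{\alpha j}\le C\sqrt{\alpha j}$. The volume of this ball is
at most $(C\sqrt\alpha)^j$. Since $M^{-2}\le\alpha$ and
$\alpha^\alpha\ge1/2$,
\[
 Zw(v)\ge\frac{\alpha^\alpha}{1+\alpha v^2}\ge\frac14\sinc^2(\sqrt\alpha\,v).
\]
Fourier inversion and the Cauchy--Schwarz inequality now yield
\[
 \gamma(0)^2\le\Theta\int_{\R_+^j}\gamma^2\,w^{\otimes j},\qquad
 \Theta=(CZ\sqrt\alpha)^j .
\]
Hence there is a function $\theta$ with $\int\theta^2w^{\otimes j}\le\Theta$
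such that $\gamma(0)=\int\gamma\,\theta\,w^{\otimes j}$ for all these $\gamma$.

\emph{Step 5. Factorization of $\mathcal T$.}
Define $\mathcal B:L^2(\Omega)\to\ell^2(Y_F)$ by
$(\mathcal Bg)_a=(Qg)(a)/\sqrt{b(a)}$, with $0/0=0$. Then
$\|\mathcal B\|_{HS}^2\le B$ by \eqref{B}.

Under $\lambda_F$, a point has coordinates $y\in\R_+^F$ and $j$ further
coordinates $u$. These are independent, with densities $W$ and
$w^{\otimes j}$. Define $\mathcal C:L^2(\lambda_F)\to L^2(\Omega)$ by
\[
 (\mathcal CG)(y')=\int G\,\frac{Q(y,y')\,\theta(u)}{W(y)}\,d\lambda_F .
\]
By \eqref{bW}, $\|\mathcal C\|_{HS}\le e^{Cz}(\Theta\cN)^{1/2}/h$. We claim
that
\begin{equation}\label{factor}
 \mathcal T=\mathcal C\,A_F\,\mathcal B .
\end{equation}

Let $g\in L^2(\Omega)$ be real, and put
$G=\sum_{a\in Y_F}(Qg)(a)\ell_a$, so that $G=A_F\mathcal Bg$. The series
converges uniformly by \eqref{B}. Hence $G\in\cE_\kappa(\R^d)$, and by (B) it
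vanishes on the hyperplanes $y_i=0$, $i\in F$.

Since $\Omega$ is bounded, Lemma~\ref{spec}(i) applies to
$Qg=\cH(\chi\cH g)$. Multiply $Qg$ by a radial function of the other $d-k$
variables that equals $1$ at the origin and has a smooth Fourier transform
with sufficiently small support. Apply (C) to this product, and restrict to
$\R^F$. Nodes whose support is not contained in $F$ drop out by (B). Nodes
whose support is a proper subset of $F$ drop out because $Qg$ vanishes at
them. Thus $G=Qg$ on $\R^F$.

Now fix $y'$ and a set $H\supset F$ of $k+j$ indices. Apply
Lemma~\ref{spec}(ii) to the restriction of $G$ to $\R^H$, with
$\Psi(\xi)=\chi(|\xi|^2)\cJ_\xi(y')$. It shows that
$\gamma(u)=\int G(y,u)Q(y,y')\,dy$ belongs to $\cE_{\sqrt\sigma}(\R^j)$.
Therefore
\[
 \int\gamma\,\theta\,w^{\otimes j}=\gamma(0)=(Q^2g)(y').
\]
Averaging over $H$ proves \eqref{factor}.

\emph{Step 6. The contradiction.}
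Write $A_F=A'+A''$, where $A'$ has rank less than $m$ and $\|A''\|=s_m(A_F)$.
Compute the trace of $\mathcal T$ separately on the kernel of $A'\mathcal B$
and on its orthogonal complement. By \eqref{factor},
\[
 T\le(m-1)\|\mathcal T\|+s_m(A_F)\,\|\mathcal B\|_{HS}\|\mathcal C\|_{HS}.
\]
The first term is at most $T/2$. Using Proposition~\ref{share} and
$m\ge T/(2\|\mathcal T\|)$, we obtain
\[
 T^2\sqrt\beta\le4e^{3/2}\|\mathcal T\|\,B\,\|\mathcal C\|_{HS}
 \le e^{Cz}\,\frac{\cN^2}{h^2}\sqrt\Theta .
\]
By \eqref{trace}, $\beta\le e^{Cz}\Theta$. On the other hand,
$\beta\ge(k/j)^j\ge Z^j$. Since $z\le2j$, it follows that
\[
 1\le C\sqrt\alpha
\]
with an absolute constant $C$. This is false for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $X$ be a conforming Fekete set, and put $N=d+1\ge2n+3$. Consider a face
with a set $F$ of $n$ vertices. The monomial $x^F=\prod_{i\in F}x_i$ vanishes
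on its boundary, so the face has an interior node $a_F$. Write $\ell_{a_F}$ as
a form of degree $n$. By \eqref{vanish} it equals $c_Fx^F$, and
$c_F\ge n^n$ because $x^F\le n^{-n}$ on the simplex.

Let $\lambda$ be the uniform probability measure on the barycentres of the
faces with $n+3$ vertices. The Gram matrix of the functions $n^nx^F$ is
\[
 \Bigl(1+\frac3n\Bigr)^{-2n}\binom N{n+3}^{-1}R,
\]
where $R_{FF'}$ is the number of $(n+3)$-sets that contain $F\cup F'$. By
Vandermonde's convolution,
\[
 R_{FF'}=\binom{N-2n+|F\cap F'|}{N-n-3}
 =\sum_{l=0}^n\binom{N-2n}{N-n-3-l}\binom{|F\cap F'|}l .
\]
Each matrix $\binom{|F\cap F'|}l$ is a Gram matrix, since it counts common
$l$-subsets. For $l=n$ it is the identity. Hence $R\ge\binom{N-2n}3I$.
Inequality \eqref{gram} for the $\binom Nn$ nodes $a_F$ now gives
\begin{equation}\label{num}
 \binom{n+3}3\Bigl(1+\frac3n\Bigr)^{-2n}\cdot
 \binom{N-2n}3\binom{N-n}3^{-1}\le e .
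\end{equation}

For $14\le n\le16$ we have $\binom{n+3}3\ge680$ and
$(1+3/n)^{2n}\le(19/16)^{32}<245$. For $n\ge17$ we have
$\binom{n+3}3\ge1140$ and $(1+3/n)^{2n}<e^6<404$. In both cases the product of
the first two factors in \eqref{num} exceeds $680/245$. If $d\ge152n$, the
product of the last two is at least $1-3n/(N-n-2)\ge0.98$. The left side of
\eqref{num} then exceeds $2.72>e$, a contradiction.

For $n=30$ and $d=99$ the left side of \eqref{num} equals
$5456\cdot1.1^{-60}\cdot9880/54740$, which exceeds $3$. Larger $d$ follow by
restriction to a face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{entire} and \ref{limit}, there is an $n_1$ such that
$\Delta_{d_1}$ has no conforming Fekete set of degree $n\ge n_1$. By
restriction to a face, the same holds for all $d\ge d_1$.
Theorem~\ref{explicit} covers $14\le n<n_1$ when $d\ge152n_1$. So we may take
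$d_0=\max(d_1,152n_1)$.
\end{proof}

\end{document}
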